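# Fluctuating hydrodynamics from the unitary dynamics of a clean quantum chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuating hydrodynamics replaces the fast modes of a many-body system by white noise. Cold-atom experiments indicate that this works for isolated quantum systems, but derivations have relied on random gates, external noise or a hydrodynamic ansatz. We prove it for a family of translation-invariant, time-periodic circuits on a chain with seven qubits per site, built from an arbitrary number-conserving gate. After a quench from a pure product state, such as a charge density wave, the multi-time density fluctuations converge to the Gaussian process of linearized macroscopic fluctuation theory (MFT). The first four cumulants of any subsystem's particle number equal those of the symmetric exclusion process at every time, and a larger unit cell gives any prescribed number of cumulants. For almost every gate, particle number is the only local conserved quantity. For the hard-core boson ladder, we bound the variance growth from random patterns on both sides by equilibrium correlations, and we show that the far tail of the particle transfer violates MFT.

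---

**Introduction.** – In a chaotic system, the fluctuations of a conserved density are expected to follow the stochastic equations of MFT [1],

$$
\partial_t n+\partial_x j=0,\qquad j=-D\,\partial_x n+\sqrt{2D\chi(n)}\,\xi . \tag{1}
$$

Here $\xi$ is white noise, and $\chi(n)=n(1-n)$ for hard-core particles. Wienand *et al.* [2] tested this by releasing a charge density wave (CDW) in a bosonic ladder. They found the predicted Gaussian correlation profile and a subsystem variance growing as $\sqrt{2Dt/\pi}$, up to a factor for imperfect preparation. Their comparison concerns the first two moments, and their calculation assumes diffusion and truncates an operator expansion. They identified the validity of MFT under deterministic quantum evolution as an open problem.

The known derivations need additional ingredients. Averaged over gates, charge-conserving random circuits reduce to the symmetric simple exclusion process (SSEP) [3]. Their counting statistics, and that of noisy chains, has been matched to MFT [4,5]. A related reduction holds for disordered Floquet circuits at large local dimension [6]. For classical hard spheres, linear fluctuating hydrodynamics has been proved at equilibrium in the low-density limit [7]. Solvable deterministic chains can be diffusive [8], but their current fluctuations are non-Gaussian and do not follow Eq. (1) [9].

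Here we derive linear fluctuating hydrodynamics for an isolated, interacting quantum chain at fixed coupling, density and local dimension. Neither the dynamics nor the initial state is random. To our knowledge, this is the first such proof. It gives the full limiting distribution at several times, as well as exact cumulants beyond the variance. We then prove two results for the ladder of Ref. [2] itself. We set $\hbar$ and the lattice spacing to one, and give all proofs in the supplementary material.

**Model and protocol.** – Each site $x\in\mathbb Z$ carries a hard-core boson mode $n_x$ and three neutral two-qubit registers. In their computational basis, the registers store the last three values of a control field $b(x,s)\in\mathbb F_2^2$, which obeys

$$
b(x,s)=b(x,s-3)+\sum_{\pm}\big[b(x\pm3,s-1)+b(x\pm5,s-2)\big]. \tag{2}
$$

This update is a finite-depth unitary: CNOT gates onto the oldest register, followed by an on-site permutation of the registers. After the $s$-th update, each boson pair $(x,x+1)$ with $x+s$ even undergoes the coherently controlled gate

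$$
G_b=G\;\mathrm{SWAP}^{\,b_1}\,(-1)^{b_2n_x},\qquad (b_1,b_2)=b(x,s). \tag{3}
$$

Here $G$ is any fixed number-conserving two-site unitary. The circuit has period two in space and time. For generic $G$ it is not a free-fermion, Clifford or permutation circuit.

Equation (2) is the case $m=4$ of a family indexed by $m=2r\ge4$, with $r+1$ registers per site:

$$
b(x,s)=b(x,s-r-1)+\sum_{k=1}^{r}\sum_\pm b(x\pm a_k,s-k), \tag{4}
$$

where $a_0=0$ and $a_k-a_{k-1}=r+2-k$.

The initial state is $\Psi=|\eta\rangle\otimes|{+}{+}\cdots\rangle$, where $\eta$ is any Fock configuration of the bosons. The registers are never reset. A light cone of depth $t$ contains of order $t^2$ gates but depends on only $O(t)$ register qubits, so its gates cannot behave as independent random gates.

**Number fluctuations.** – Let $\mathbf E$ denote expectation for the brickwork SSEP started from $\eta$, in which each gate exchanges its two occupations with probability $1/2$. This process has $D=1/2$.

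**Theorem 1.** *Let $k\le m$, and let the times $s_1,\dots,s_k$ be first nondecreasing and then nonincreasing. For every $G$, every $\eta$ and all sites $y_i$,*

$$
\langle\Psi|\,n_{y_1}(s_1)\cdots n_{y_k}(s_k)\,|\Psi\rangle=\mathbf E\big[n_{y_1}(s_1)\cdots n_{y_k}(s_k)\big]. \tag{5}
$$

The first $m$ cumulants of the particle number in any subsystem are therefore exactly those of the SSEP, from the quench through saturation. For a periodic pattern of filling $0<\bar n<1$ and an interval of length $L$, this gives

$$
\mathrm{Var}_L(t)\simeq 2\chi(\bar n)\sqrt{2Dt/\pi},\qquad 1\ll t\ll L^2 . \tag{6}
$$

At half filling, this is the growth law of Ref. [2] per leg of the ladder.

**Hydrodynamics of fluctuations.** – Finitely many moments do not determine a distribution. Nevertheless, the $m=4$ circuit already produces the entire Gaussian theory.

Take configurations $\eta^\ell$ whose density profiles on the scale $\ell$ converge weakly to $\rho_0(x)$. A periodic pattern corresponds to constant $\rho_0$. Let $\rho$ solve $\partial_\tau\rho=D\partial_x^2\rho$ from $\rho_0$, and define

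$$
Y_\tau(f)=\ell^{-1/2}\sum_y f(y/\ell)\big[n_y(s)-\langle n_y(s)\rangle\big],\qquad s=\lfloor\tau\ell^2\rfloor .
$$

The linearization of Eq. (1) is

$$
\partial_\tau\mathcal Y=D\,\partial_x^2\mathcal Y-\partial_x\big(\sqrt{2D\chi(\rho)}\,\xi\big),\qquad \mathcal Y_0=0 . \tag{7}
$$

**Theorem 2.** *Let $0<\tau_1<\dots<\tau_k$, and let $f_j,\tilde f_j$ be real, piecewise continuous and compactly supported. For every $G$ and every even $m\ge4$,*

$$
\lim_{\ell\to\infty}\Big\langle e^{-iY_{\tau_1}(\tilde f_1)}\cdots e^{-iY_{\tau_k}(\tilde f_k)}\,e^{iY_{\tau_k}(f_k)}\cdots e^{iY_{\tau_1}(f_1)}\Big\rangle
=\mathbb E\exp\Big[i\sum_j\mathcal Y_{\tau_j}(f_j-\tilde f_j)\Big]. \tag{8}
$$

For $k=1$, coarse-grained microscope snapshots converge in distribution to a Gaussian field. After a CDW quench, its covariance is

$$
\chi(\bar n)\left[\delta(x-x')-\frac{e^{-(x-x')^2/8D\tau}}{\sqrt{8\pi D\tau}}\right],
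$$

which is the profile fitted in Ref. [2]. For $k>1$, the limit depends only on the difference between the sources on the two Keldysh branches. The fluctuation operators thus become a classical stochastic process, driven by the white noise in Eq. (7).

**Conservation laws.** – The solvability does not come from additional local charges.

**Theorem 3.** *Let $G$ be the controlled-$Z$ gate, or any gate outside a set of Haar measure zero. Every conserved, spatially periodic sum of finite-range operators on the bosons and registers is a linear combination of the identity and the boson number.*

**The hard-core boson ladder.** – Consider now the Hamiltonian $H$ of Ref. [2] at $U=\infty$, without disorder, with leg hopping $J>0$ and any rung hopping $J_\perp$. Let $z_x=2n_x-1$, and let $S_{xy}(t)=\langle z_x(t)z_y\rangle_\infty$ be the infinite-temperature correlation matrix. For real weights $f_x$, set

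$$
F=\tfrac14\big(\|f\|^2-\|S(t)f\|^2\big),\qquad F'=\tfrac14\big(\|f\|^2-f\cdot S(2t)f\big).
$$

Prepare a diagonal product state with $\langle z_x\rangle=\epsilon\sigma_x$, where $\sigma$ is a pattern of independent fair signs and $0\le\epsilon\le1$ is its contrast. Let $\Delta(t)$ be the increase in the variance of $\sum_xf_xn_x$ at fixed pattern, averaged over patterns.

**Theorem 4.** *For every finite ladder and every time,*

$$
\epsilon^2F-\epsilon^6\big(F-\tfrac12F'\big)\le\Delta(t)\le\epsilon^2F . \tag{9}
$$

For a $2\times L$ subsystem with $1\ll Dt\ll L^2$, the diffusive equilibrium kernel assumed in Ref. [2] gives $F\simeq F'\simeq\sqrt{2Dt/\pi}$. Then $\epsilon^2F$ is the prediction of that work for imperfect preparation. Diffusive linear response alone thus forces the growth to lie between $1-\epsilon^4/2$ and $1$ times the MFT value. The lower factor is about $0.8$ at the experimental contrast $\epsilon=0.8$, and $1/2$ for pure Fock states.

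The agreement does not extend to all large deviations. Let $Q_t$ be the transfer across a cut of a long ladder, defined by measuring the particle number to its right at times $0$ and $t$.

**Theorem 5.** *Take a diagonal product state with all occupation probabilities in $[p_0,1-p_0]$, where $p_0>0$. There is a constant $K$ such that, in the limit of infinite length, for all large $t$ and all $\lambda>0$,*

$$
\Pr(Q_t\ge Jt/4)\ge e^{-KJt},\qquad \ln\langle e^{\lambda Q_t}\rangle\ge(\lambda/4-K)Jt . \tag{10}
$$

This covers the infinite-temperature state and the imperfect CDW. The constant-$D$ MFT used in Ref. [2] instead gives $\ln\langle e^{\lambda Q_t}\rangle=O(\sqrt t)$ for every $\lambda$ [4,10]. The cause is a rare initial fluctuation into a ballistic invariant subspace found by Žnidarič [11]. Such events are exponentially rare and do not conflict with the measurements.

**Discussion.** – We have shown that the noise of fluctuating hydrodynamics can be generated entirely by a clean unitary evolution in one dimension. The large-deviation form of MFT is a strictly stronger property. It fails in the ideal ladder, and also in our circuit when $G$ is diagonal. There, $b_1\equiv1$ solves Eq. (4), has probability $2^{-O(t)}$ in the light cone of a cut, and translates a period-two CDW ballistically.

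Our circuits are engineered and do not conserve energy. For fixed $m$ we have not determined the cumulants above order $m$, and Theorem 3 does not address quasilocal charges or level statistics. Theorem 4 concerns random patterns. Proving Eq. (8) for the periodic CDW in the Hamiltonian ladder remains open.

---

# Supplementary material

## I. Exact moments

### A. Statistics of the control field

The circuit permutes the register basis states independently of the bosons. Every Heisenberg boson operator is therefore block diagonal in that basis. Expectations in $\Psi$ are averages over solutions $b$ of Eq. (4) whose $r+1$ initial rows are independent and uniform.

Label gates by points $p=(x,s)$. The *outputs* of $p$ are $n_x(s),n_{x+1}(s)$, and its *inputs* are $n_x(s-1),n_{x+1}(s-1)$. For fixed $b$, the outputs depend only on the controls in the past cone $\{(x',s'):|x'-x|\le s-s'\}$. Define $m$ height functions

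$$
h_v(x,s)=s-x/v,\qquad v\in\{\pm2,\dots,\pm(r+1)\}.
$$

For each $h_v$, every other point of the past cone of $p$ is strictly lower than $p$.

**Lemma 1.** *For every $p$ and $v$, the control $b(p)$ is uniform and independent of $\{b(q):h_v(q)<h_v(p)\}$.*

*Proof.* The two components of $b$ are independent, so consider one of them. Each $b(q)$ is a linear form in independent fair bits. The claim can fail only if some finite linear relation among these forms has $p$ as its unique highest point.

Represent $b(x,s)$ by the monomial $X^xT^s$. The relations are exactly the multiples of

$$
P=1+T^{-r-1}+\sum_{k=1}^r(X^{a_k}+X^{-a_k})T^{-k}
$$

in $\mathbb F_2[X^{\pm1},T^{\pm1}]$. Indeed, reduction modulo $P$ expresses any form through the initial rows, which are unconstrained.

Grade the monomials by $h_v$. The increments $a_k-a_{k-1}$ run through $r+1,r,\dots,2$, so the highest part of $P$ consists of exactly two monomials. The highest part of any nonzero multiple of $P$ is a nonzero multiple of this binomial. It cannot be a monomial, since only monomials divide monomials. ∎

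This use of the Newton polygon comes from algebraic dynamics, where it governs the order of mixing of Ledrappier-type systems [S1]. A related idea is that a dual-unitary chain acts as a memoryless bath at a single boundary [S2].

### B. Removing one gate

For a diagonal two-site operator $O$,

$$
\frac14\sum_{b\in\mathbb F_2^2}G_b^\dagger OG_b=\frac12\big(O+\mathrm{SWAP}\,O\,\mathrm{SWAP}\big). \tag{S1}
$$

To see this, note that $G^\dagger OG$ is block diagonal in particle number. It agrees with $O$ on $|00\rangle$ and $|11\rangle$, and has the same trace on the one-particle block. On that block, the four controlled factors in Eq. (3) are the Pauli matrices up to phases. Averaging over them leaves only the trace.

Suppose that an expression contains $b(p)$ only through one product of outputs of $p$, and that all its other controls are lower than $p$ for some $h_v$. By Lemma 1 and Eq. (S1), we may then replace those outputs by the inputs, exchanged with probability $1/2$. We call this *removing* $p$.

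### C. Proof of Theorem 1

We use induction on $\sum_is_i$. If all times vanish, Eq. (5) is immediate. Otherwise, the factors with $s_i\ge1$ are outputs of at most $m$ gates.

One of these gates is the unique highest one for some $h_v$. If not, the upper boundary of their convex hull would have edges of $m$ different slopes, and hence at least $m+1$ vertices. Call this gate $p$, and its time $s$.

None of the other gates has $p$ in its past cone. Every factor with time at least $s$ that is not an output of $p$ therefore commutes with the outputs of $p$. By the ordering assumption, the factors with time at least $s$ form a contiguous block. Move the outputs of $p$ to the left end of this block, and remove $p$.

The result is the average of two products with the required time ordering and a smaller sum of times. The SSEP expectation obeys the same identity, because its coin at $p$ affects only those same factors. This completes the induction. ∎

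The proof also applies when $G$ varies from gate to gate in a prescribed way.

## II. Estimates for the exclusion process

These are brickwork versions of standard estimates [S3]. We write $\bar n_y(u)=\mathbf E\,n_y(u)$, and $K$ denotes a constant that may change from line to line.

### A. Local equilibrium

Follow a site backward through the random exchanges. The position of its gate performs a simple random walk. Hence $\bar n$ converges to $\rho$ at positive macroscopic times, with $D=1/2$. Also $|\bar n_{y+1}(u)-\bar n_y(u)|\le K/\sqrt{u+1}$.

For $k\le4$ distinct sites, uniformly in $\eta$,

$$
\Big|\mathbf E\prod_in_{y_i}(u)-\prod_i\bar n_{y_i}(u)\Big|\le \frac{K\ln(u+2)}{\sqrt{u+1}} . \tag{S2}
$$

To prove this, follow the $k$ backward paths $y_i(u')$. As $u'$ decreases from $u$ to $0$, the quantity $\mathbf E\prod_i\bar n_{y_i(u')}(u')$ interpolates between the two terms. It changes only when two paths share a gate. A factor $(\alpha+\beta)^2/4$ is then replaced by $\alpha\beta$, where $\alpha,\beta$ are the mean inputs. This lowers the factor by $(\alpha-\beta)^2/4\le K/u'$.

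The sign shows that occupations are negatively correlated. Applied to a two-particle configuration, this bounds the probability that two paths share a gate after $j$ steps by $K/\sqrt{j+1}$. Summing $K/(u'\sqrt{u-u'+1})$ over $u'$ gives Eq. (S2).

### B. A martingale

Given final weights $g_t$, obtain $g_{u-1}$ by averaging $g_u$ over each pair of layer $u$. Write $\nabla g_u(x)=g_u(x+1)-g_u(x)$ and

$$
M_u=\ell^{-1/2}\sum_yg_u(y)\,[n_y(u)-\bar n_y(u)] .
$$

Under the SSEP, $M_0=0$ and

$$
M_u-M_{u-1}=\frac1{2\sqrt\ell}\sum_{x:\,x+u\text{ even}}\varepsilon_{x,u}\,\nabla g_u(x)\,[n_{x+1}(u-1)-n_x(u-1)], \tag{S3}
$$

with independent fair signs $\varepsilon_{x,u}$.

Take $g_t(y)=f(y/\ell)$ with $f\in C_c^\infty$ and $t=O(\ell^2)$. Then $g_u$ converges to the solution $g$ of $\partial_\tau g=-D\partial_x^2g$ with final value $f$. For $u<t$, the two outputs of a gate enter gates that are two sites apart. Thus $\ell\nabla g_u\to2\partial_xg$ on the gates, and $\sum_x(\nabla g_u)^2\le K/\ell$. The Azuma–Hoeffding inequality gives

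$$
\mathbf E(M_{u'}-M_u)^4\le K\,(u'-u)^2/\ell^4 . \tag{S4}
$$

The conditional variance of Eq. (S3) is $(4\ell)^{-1}\sum_x(\nabla g_u)^2(n_{x+1}-n_x)^2$. Multiplied by $\ell^2$, it is bounded. By Eq. (S2), it then converges in $L^2$ to $\int\chi(\rho)(\partial_xg)^2dx$ at every positive macroscopic time before the final one. Consequently, if $u/\ell^2\to\tau$ and $u'/\ell^2\to\tau'$, then

$$
\mathbf E\big[(M_{u'}-M_u)^2\,\big|\,n(u)\big]\xrightarrow{\;L^2\;}w=\int_\tau^{\tau'}\!\!\int\chi(\rho)(\partial_xg)^2\,dx\,d\tau''. \tag{S5}
$$

### C. Variance growth

Each averaging step satisfies $\|g_u\|^2-\|g_{u-1}\|^2=\frac12\sum_x(\nabla g_u)^2$, where the sum runs over the gates. For arbitrary final weights, Eq. (S3) therefore gives

$$
\mathbf E M_t^2\le\|g_t\|^2/(2\ell). \tag{S6}
$$

Now set $\ell=1$, let $g_t$ be the indicator of an interval, and let $\eta$ be periodic. By Eq. (S2), $\mathbf E(n_{x+1}-n_x)^2\to2\chi(\bar n)$ uniformly in $x$. Any fixed number of early layers contributes $O(1)$. Hence

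$$
\mathrm{Var}_L(t)\simeq\chi(\bar n)\big(\|g_t\|^2-\|g_0\|^2\big)=\chi(\bar n)\sum_yg_0(y)[1-g_0(y)].
$$

For $1\ll t\ll L^2$, each edge contributes asymptotically $\sqrt{t/\pi}$ to the last sum. With Theorem 1, this proves Eq. (6).

## III. Proof of Theorem 2

We adapt the block method of Lindeberg and Bernstein to noncommuting observables. Assume first that all test functions are smooth, and set $R=\lceil\ell^{3/2}\rceil$. The weights $g_u$ have total absolute mass $O(e^{-c\ell})$ outside $|y|\le R/2$. Discarding these tails changes the operators below by $o(1)$ in norm, and we do so where needed.

### A. Loss of memory

A *kicked state at time $s$* is a vector $e^{iA_j}\cdots e^{iA_1}\Psi$. Here $A_i$ is a real affine function of the occupations $n_y(s_i)$ with $|y|\le R$, and $s_1\le\dots\le s_j\le s$. Such a state has two properties.

(i) It satisfies Eq. (5) for times at least $s$, with the same right-hand side. Each kick merely multiplies the gates $G$ of one layer by on-site phases, or is a global phase if it acts at time zero.

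(ii) Its boson component at fixed $b$ depends only on controls with $h_{2},h_{-2}\le s+(R+1)/2$.

Property (ii) also survives multiplication by occupations $n_y(s)$ with $|y|\le R$.

**Lemma 2.** *Let $s_*=s+2R\le s'=O(\ell^2)$. Let $\Phi$ be a polynomial of degree at most two in the occupations with $|y|\le R/2$, with coefficients bounded by a power of $\ell$. Define $\Phi_*=\mathbf E[\Phi(s')\mid n(s_*)]$. For vectors $\varphi,\varphi'$ of bounded norm with property (ii),*

$$
\langle\varphi',\Phi(s')\varphi\rangle=\langle\varphi',\Phi_*(s_*)\varphi\rangle+o(1).
$$

*Proof.* A gate $(x,u)$ with $u>s_*$ and $|x|\le R+1$ is higher, for both $h_2$ and $h_{-2}$, than every control on which the two vectors depend. A monomial at time $u$ involves at most two gates. Remove the left one using $h_2$, and then the right one using $h_{-2}$. This is exactly one backward SSEP step.

Repeat down to time $s_*$. The procedure can fail only if a backward path leaves $[-R,R]$. That has probability $O(e^{-cR^2/\ell^2})=O(e^{-c\ell})$, which remains negligible after summing over monomials. ∎

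### B. One time interval

Let $s<s'$ be separated by a macroscopic time $\delta$. Consider the Heisenberg operators

$$
A=M_s,\qquad B=M_{s_*},\qquad C=M_{s'},\qquad \Gamma=C^2-2CA+A^2 .
$$

Let $\varphi,\varphi'$ be kicked states at time $s$. Every monomial of $\Gamma^\dagger\Gamma$ has the form $A^iC^jA^k$ and degree four, so property (i) applies. With Eq. (S4), this gives

$$
\|(C-A)\varphi\|\le K\delta^{1/2},\qquad \|\Gamma\varphi\|^2=\mathbf E(C-A)^4\le K\delta^2 . \tag{S7}
$$

The SSEP conditional expectations of $C$ and $C^2$ at time $s_*$ are $B$ and $B^2+W$. Here $W$ is the quadratic polynomial on the left of Eq. (S5), with $u=s_*$ and $u'=s'$. Since $R=o(\ell^2)$, property (i) and Eqs. (S4) and (S5) show that $\|A\varphi\|$ is bounded and that

$$
\|(B-A)\varphi'\|,\quad\|(B^2-A^2)\varphi'\|,\quad\|(W-w)\varphi'\|\ \longrightarrow0 .
$$

Write $\Gamma=(C^2-A^2)-2(C-A)A$. Apply Lemma 2 to $C$ and $C^2$, with right vector $\varphi$ or $A\varphi$, and then use the Cauchy–Schwarz inequality. Uniformly over kicked states,

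$$
\langle\varphi',(C-A)\varphi\rangle=o(1),\qquad \langle\varphi',\Gamma\varphi\rangle=w\langle\varphi',\varphi\rangle+o(1). \tag{S8}
$$

Taylor's formula for $\theta\mapsto e^{i\theta C}e^{i(1-\theta)A}$ reads

$$
e^{iC}=e^{iA}+i(C-A)e^{iA}-\int_0^1(1-\theta)\,e^{i\theta C}\,\Gamma\,e^{i(1-\theta)A}\,d\theta . \tag{S9}
$$

Multiplication by $e^{i\alpha A}$ preserves the class of kicked states. Duhamel's formula and Eq. (S7) therefore give

$$
\|(e^{-i\theta C}-e^{-i\theta A})\varphi'\|\le\int_0^\theta\|(C-A)e^{-i\alpha A}\varphi'\|\,d\alpha\le K\delta^{1/2}.
$$

In a matrix element of Eq. (S9), we may thus replace $e^{i\theta C}$ by $e^{i\theta A}$ at a cost $O(\delta^{3/2})$. Equation (S8) then yields

$$
\langle\varphi',e^{iM_{s'}}\varphi\rangle=(1-w/2)\,\langle\varphi',e^{iM_s}\varphi\rangle+O(\delta^{3/2})+o(1). \tag{S10}
$$

### C. Iteration

Partition $[0,\tau_k]$ into $O(1/\delta)$ intervals of length at most $\delta$, with every $\tau_j$ an endpoint. Start from the weights $f_k-\tilde f_k$ and apply Eq. (S10) backward in time.

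On reaching $\tau_j$, the two sources at that time commute with $M$. Absorb them by adding $f_j-\tilde f_j$ to the weights. The estimates of Sec. II B apply to the resulting finite sum of weights. At time zero, $M_0\Psi=0$.

Let $\ell\to\infty$, and then $\delta\to0$. The accumulated error is $O(\delta^{1/2})$, so the limit is

$$
\exp\Big[-\frac12\int_0^{\tau_k}\!\!\int\chi(\rho)(\partial_xg)^2\,dx\,d\tau\Big].
$$

By Eq. (7), $\sum_j\mathcal Y_{\tau_j}(f_j-\tilde f_j)=\iint\partial_xg\,\sqrt{2D\chi(\rho)}\,\xi$. Since $2D=1$, the limit is the right side of Eq. (8).

Finally, replace piecewise continuous test functions by smooth approximations, one at a time. By property (i) and Eq. (S6), each replacement changes the expectation asymptotically by at most their $L^2$ distance. ∎

## IV. Proof of Theorem 3

### A. Register operators

No nonzero finite register pattern returns to a translate of itself. In the language of Clifford automata, there are no solitons [S4]. Otherwise $P$ would have a root $T=\zeta X^c$, with $c$ rational and $\zeta$ a root of unity. Both the highest and the lowest powers of $X$ in $P(X,\zeta X^c)$ would then have to cancel. This requires two parallel edges in the Newton polygon of $P$. Its edges have $dx/ds=\pm2,\dots,\pm(r+1),\pm a_r$, and these values are distinct because $a_r>r+1$.

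Expand a conserved quantity according to the pattern of register qubits that it flips. These patterns evolve by Eq. (4), and only finitely many occur up to translation. Hence only the empty pattern occurs. The same argument, applied to the transposed update, excludes nontrivial $Z$-strings acting only on the registers.

Up to a constant, the conserved quantity is therefore $\sum_\Sigma c_\Sigma(\beta)\Sigma$. Here $\Sigma$ runs over nontrivial boson Pauli strings of bounded diameter, and $c_\Sigma$ depends on the register configuration $\beta$ near $\Sigma$.

### B. Boson operators

Take $G$ to be controlled-$Z$. For fixed $b$, each string evolves to a single string $\pm\Sigma_t$. Conservation requires $c_{\Sigma_t}(\beta_t)=\pm c_\Sigma(\beta_0)$ at even times. The letters of a string follow the exchange paths. A letter is multiplied by $Z$ whenever it shares a gate with an $X$ or a $Y$.

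Suppose $\Sigma$ is not a single $Z$, and choose two paths as follows:

- If at least two letters are $X$ or $Y$, follow two of them.
- If none is, follow two $Z$'s.
- If exactly one is, follow it and any other path. The letter on the second path alternates between $1$ and $Z$ at each meeting.

Condition on the initial bits entering $c_\Sigma$. After a fixed number of layers, Lemma 1 with $v=\pm2$ makes the controls on the two paths uniform, given those bits and the earlier controls on the paths. Every continuation of the paths thus has positive probability. We can let them meet once more if necessary, and then separate them arbitrarily far with nontrivial letters. The diameter bound forces $c_\Sigma=0$.

It remains to compare $c_{Z_y}(\beta)$ with $c_{Z_{y'}}(\beta')$. Equation (4) has a unique leftmost term and a unique rightmost term. A solution can therefore be specified freely on $2a_r$ adjacent columns, and changes spread sideways with $|\Delta s|\le|\Delta x|/2$. By splicing column data, we obtain for large even $t$ a solution that agrees with $\beta$ near $(y,0)$ and with $\beta'$ near $(y',t)$.

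Likewise, for each $p$ there is a solution equal to $(1,0)$ at $p$ and supported in $|s-s_p|\le|x-x_p|/2$. Adding it flips the exchange at $p$ and no other exchange on any path through $p$.

Keep the first $s_0$ steps of the path leaving $(y,0)$ and the last $s_0$ steps of the path entering $(y',t)$. For $t\gg s_0$, use such flips to join them. If $s_0$ is large enough, the flips do not affect the two prescribed neighborhoods. Thus $Z_y$ evolves to $Z_{y'}$, and $c_{Z_y}(\beta)=c_{Z_{y'}}(\beta')$. This proves the claim for controlled-$Z$.

For fixed range and spatial period, conservation is a finite linear system whose coefficients are real analytic on the connected group of number-conserving gates. Its kernel has the smallest possible dimension at controlled-$Z$, and hence outside a null set. A countable union over ranges and periods completes the proof. ∎

## V. The hard-core boson ladder

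### A. Proof of Theorem 4

Let $O=\frac12\sum_xf_xz_x$. Expand the diagonal part of $O(t)$ as $\sum_Ic_I\prod_{x\in I}z_x$. Its expectation in the pattern $\sigma$ is $\sum_Ic_I\epsilon^{|I|}\prod_{x\in I}\sigma_x$. Particle-hole symmetry excludes even $|I|$, and the terms with $|I|=1$ have $\sum c_I^2=\|S(t)f\|^2/4$.

The pattern-averaged state is maximally mixed, so the averaged second moment of $O(t)$ is constant. Orthogonality of the products of signs gives

$$
\Delta(t)=\epsilon^2F-\sum_{|I|\ge3}\epsilon^{2|I|}c_I^2 . \tag{S11}
$$

This proves the upper bound.

For the lower bound we use time reversal, in the spirit of the classical time-doubling relation of Ref. [10]. Since $H$ is real, $O(-t)$ is the transpose of $O(t)$ and has the same diagonal. In the normalized Hilbert–Schmidt norm,

$$
\sum_Ic_I^2\le\Big\|\frac{O(t)+O(-t)}2\Big\|_2^2=\frac18\big(\|f\|^2+f\cdot S(2t)f\big).
$$

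Subtracting the terms with $|I|=1$ leaves $\sum_{|I|\ge3}c_I^2\le F-F'/2$. Inserting this into Eq. (S11) proves Eq. (9). ∎

### B. Proof of Theorem 5

Let $d^\dagger_{i,\pm}=(a^\dagger_{1,i}\pm a^\dagger_{2,i})/\sqrt2$ create the one-particle rung states $|\pm\rangle$. Leg hopping exchanges $|{\pm},0\rangle$ and $|0,{\pm}\rangle$ with amplitude $-J$. It annihilates $|0,0\rangle$, $|{+},{-}\rangle$ and $|{-},{+}\rangle$. Configurations of empty and singly occupied rungs with alternating signs therefore evolve as a single free-fermion chain, with constant rung energy [11].

Place the cut between rungs $0$ and $1$, and take

$$
|\phi\rangle=\prod_j\frac{d^\dagger_{2j-1,(-1)^j}+i\,d^\dagger_{2j,(-1)^j}}{\sqrt2}\,|0\rangle .
$$

The initial bond currents alternate between $J$ and $0$. On the infinite free chain, their sum per cell is conserved. The time-integrated currents of adjacent bonds differ by at most one.

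Let $N_+$ count the particles to the right of the cut, and set $O_t=N_+(t)-N_+(0)$, the time integral of the current through the cut. Then $\langle\phi|O_t|\phi\rangle\ge(Jt-1)/2$ and $\|O_t\|\le2Jt$.

By the Lieb–Robinson bound [S5], for large $t$ the operator $O_t$ is within norm distance one of an operator supported on a window of $O(Jt)$ rungs around the cut. Choose the window to be a union of cells. Let $\omega$ equal $\phi$ inside it and the given initial state $\varrho$ outside it.

The state $\omega$ commutes with $N_+$, so the first two moments of $Q_t$ in $\omega$ are those of $O_t$. The Cauchy–Schwarz inequality gives

$$
\frac{Jt}2-3\le\langle Q_t\rangle_\omega\le\frac{Jt}4+2Jt\sqrt{\Pr\nolimits_\omega(Q_t\ge Jt/4)} .
$$

The last probability therefore exceeds $1/100$ for large $t$.

If the window contains $\nu=O(Jt)$ sites, then $\varrho\ge p_0^{\,\nu}\,\omega$ as operators. Measurement probabilities are positive linear functionals of the state, so $\Pr_\varrho(Q_t\ge Jt/4)\ge p_0^{\,\nu}/100$. Both inequalities in Eq. (10) follow. ∎

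**SUPPLEMENTARY REFERENCES**

[S1] F. Ledrappier, C. R. Acad. Sci. Paris A **287**, 561 (1978); M. Einsiedler and T. Ward, Ergodic Theory Dynam. Systems **23**, 75 (2003).

[S2] A. Lerose, M. Sonner and D. A. Abanin, Phys. Rev. X **11**, 021040 (2021).

[S3] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985); A. De Masi and E. Presutti, *Mathematical Methods for Hydrodynamic Limits* (Springer, 1991).

[S4] A. Kapustin and D. Radamovich, arXiv:2601.00511.

[S5] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
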